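\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Def}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fB}{\mathfrak B}
\newcommand{\tM}{\tilde M}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\hol}{\mathit{hol}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
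\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{The branch locus of the holonomy map\\ for flat affine structures on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flat affine structure on the torus $T^n$ determines a conjugacy class of homomorphisms from $\Z^n$ to the affine group. We find, in every dimension, the points of the deformation space at which this holonomy map fails to be a local homeomorphism. They form the closure of the set of tori whose group of affine automorphisms has a non-solvable identity component. We also determine the corresponding set for conjugacy by orientation preserving maps, and show that it is empty exactly if $n\le 2$. For $n=2$ this corrects a theorem of Baues: the holonomy map folds the deformation space along the Hopf tori, and it is a local homeomorphism everywhere else.
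\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{flat affine manifold} is a manifold which is built from open pieces of affine space $\A^n$ by affine coordinate changes. Its universal cover is immersed in $\A^n$ by a \emph{development map}, and its fundamental group acts on $\A^n$ through the \emph{holonomy homomorphism}. For the torus $T^n$, the marked flat affine structures form the \emph{deformation space} $\Def=\Def(T^n,\A^n)$, and holonomy defines a continuous open map
\[
\hol:\Def\longrightarrow \Hom(\Z^n,\Aff(n))/\Aff(n).
\]
If we orient the torus and admit only orientation preserving development maps, we obtain a refined map $\hol^+$ from $\Def$ to $\Hom(\Z^n,\Aff(n))/\Aff^+(n)$.

By the deformation theorem of Ehresmann and Thurston, holonomy is locally injective \emph{before} one divides by conjugation. This need not remain true afterwards, since two homomorphisms which are close to each other may be conjugate by a large element only. Kapovich \cite{Ka} found such a failure for flat conformal structures, and Baues \cite[Appendix B]{Ba} for a two-dimensional geometry with group $\mathrm{PGL}(2,\R)$. We call the set of points at which a holonomy map is not a local homeomorphism its \emph{branch locus}.

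The flat affine two-tori were classified by Kuiper \cite{Ku}, Nagano--Yagi \cite{NY} and Furness--Arrowsmith \cite{FA}, and the deformation space of complete structures was studied by Baues and Goldman \cite{BG}. Building on the classification, Baues \cite[\S6.5]{Ba} states as his main theorem that $\hol$ is a local homeomorphism for $n=2$. This statement needs a correction.

\begin{example}[\textbf{Folding at a Hopf torus}]\label{ex:fold}
The maps $D_t(x,y)=\exp(x+2\pi i(1+t)y)$ from $\R^2$ to $\C=\A^2$ are development maps for $T^2$. The two generators of $\Z^2$ have holonomy $e$ and $e^{2\pi i t}$. Complex conjugation carries the holonomy of $D_t$ to that of $D_{-t}$. For small $t\ne0$ the two structures are different, since they have the total angles $2\pi(1\pm t)$ about the origin (see Proposition \ref{prop:fold}). So $\hol$ is not injective near the Hopf torus $D_0$.
\end{example}

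The step of \cite{Ba} which fails is the passage from conjugacy under $\GL^+(2,\R)$ to conjugacy under $\GL(2,\R)$, in the corollaries of its Appendix A. (We refer to the arXiv version.)

In higher dimensions no general classification is available. The development map need not be a covering onto its image \cite{ST}. Benoist \cite{Be1,Be2} decomposed manifolds with nilpotent holonomy into bricks, and Leitner and Riestenberg \cite{LR} have used his theory to classify large families of structures on $T^3$ and $T^4$. Li, Liu and Xu \cite{LLX} describe the germ of the deformation space at a Euclidean structure in any dimension. We know of no previous determination of the branch locus for $n\ge3$.

Let us say that a flat affine torus is of \emph{Hopf type} if its holonomy acts diagonally on some affine splitting $\A^n=\R^2\times\A^{n-2}$, and by real scalars on the factor $\R^2$. This turns out to be equivalent to the condition that the identity component of its automorphism group is not solvable. Our main result, Theorem \ref{thm:main}, is that \emph{for every $n$ the branch locus of $\hol$ is precisely the closure of the set of tori of Hopf type}. This closure is nowhere dense. The theorem also describes the branch locus of $\hol^+$. It follows that \emph{$\hol^+$ is a local homeomorphism if and only if $n\le2$}. Thus the theorem of \cite{Ba} holds in its oriented form, and that form is special to low dimensions. The tori of Hopf type form a closed set for $n\le3$, but not for $n\ge4$. In particular, there are branch points whose holonomy has a connected solvable centralizer.

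The proof uses no classification. It has three parts. A topological argument shows that every primary component of the holonomy is either a cyclic module or a module of a special kind, which we call winding. Next we write down all nearby structures by explicit formulas. Finally we decide when two conjugate deformations of a winding module give the same structure. This last part is a problem on commuting matrices, in which the conjugating matrices are unbounded. The idea of integrating affine vector fields which do not commute with the holonomy is due to Benoist \cite{Be1}. The use of Smith theory on the universal cover goes back to Conner and Raymond \cite{CR}.

The article is arranged as follows. Section \ref{sec:def} fixes the notation. Section \ref{sec:hol} contains the structure theorem for the holonomy, and shows that tori of Hopf type are branch points. In Section \ref{sec:dev} we construct and compare the deformations of a development map. The main theorem is proved in Section \ref{sec:main}, together with its consequences, among them a version for projective structures. Appendix \ref{app:A} treats the problem on commuting matrices, and Appendix \ref{app:B} gives two examples in dimension four.

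\section{The deformation space and its holonomy map}\label{sec:def}

Let $\Gamma=\Z^n$, with basis $\gamma_1,\dots,\gamma_n$, and let $\tM=\R^n$ and $M=\tM/\Gamma$. A \emph{development map} is a local diffeomorphism $D:\tM\to\A^n$ which is equivariant for a homomorphism $h:\Gamma\to\Aff(n)$. The set $\Dev$ of development maps carries the compact $C^\infty$-topology.

Let $\cG$ be the group of diffeomorphisms of $\tM$ which commute with $\Gamma$. These are the lifts of the diffeomorphisms of $M$ which are homotopic to the identity, and they preserve orientation. Any local diffeomorphism of $\tM$ which commutes with $\Gamma$ lies in $\cG$, since it induces a covering of $M$ of degree one. As in \cite[\S3.3]{Ba}, the deformation space is
\[
\Def=\Aff(n)\backslash\Dev/\cG .
\]
We fix a smooth function $\varphi\ge0$ on $\tM$ with compact support such that $\sum_\gamma\varphi\circ\gamma^{-1}=1$.

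\begin{theorem}[Deformation theorem, see \cite{CEG,Go,BeGe}]\label{thm:ET}
The map $D\mapsto h$ from $\Dev$ to $\Hom(\Gamma,\Aff(n))$ is continuous and open. Every $D$ has a neighborhood in which any two development maps with equal holonomy differ by an element of $\cG$.
\end{theorem}

Hence $\hol$ and $\hol^+$ are continuous and open. Their branch loci $\fB$ and $\fB^+$ are therefore the closed sets on which they fail to be locally injective. The projection $\Dev\to\Def$ is open. So $[D]\in\fB$ if and only if there are sequences $D'_k\to D$ and $D_k''\to D$ with conjugate holonomies and $[D'_k]\ne[D''_k]$. For $\fB^+$ the conjugating maps are required to preserve orientation.

\begin{definition}
A homomorphism $h:\Gamma\to\Aff(n)$ is of \emph{Hopf type} if it acts diagonally on an affine splitting $\A^n=\R^2\times\A^{n-2}$, and by real scalars on $\R^2$. It is of \emph{even Hopf type} if, for some such splitting, its action on $\A^{n-2}$ commutes with an orientation reversing affine map. We write $\fH$ and $\fH^+$ for the corresponding subsets of $\Def$.
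\end{definition}

By Theorem \ref{thm:ET}, a structure lies in $\overline\fH$ if and only if its holonomy is a limit of homomorphisms of Hopf type. The same holds for $\overline{\fH^+}$ and even Hopf type.

\section{The holonomy of a flat affine torus}\label{sec:hol}

\subsection{Cyclic and winding blocks}

Fix a development map $D$ with holonomy $h$. We regard $\A^n$ as the hyperplane $\lambda=1$ in $V=\R^{n+1}$, where $\lambda$ is a linear form. Then $V$ is a module over $\R[\Gamma]$. Its primary components
\[
V=V_0\oplus V_1\oplus\dots\oplus V_r
\]
will be called \emph{blocks}, and we write $D=(D_0,\dots,D_r)$. Each block is a vector space over $\K=\R$ or $\C$, on which $\gamma$ acts as a scalar $\chi(\gamma)$ times a unipotent map. Here $\K=\C$ if and only if the character $\chi$ is not real. The block $V_0$ belongs to the trivial character, and $\lambda$ vanishes on the others.

By Nakayama's lemma, a block is a cyclic module unless it has a quotient $\K^2$ on which $\Gamma$ acts by $\chi$. The block $V_0$ is cyclic. Otherwise there would be a non-constant invariant affine function on $\A^n$, and it would give a function on $M$ without critical points.

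\begin{definition}
A block $U$ is \emph{winding} if $\chi$ is real and there is a submodule $R$ of codimension two with the following properties: $\Gamma$ acts on $U/R$ by scalars, and each vector outside $R$ generates a submodule which contains $R$.
\end{definition}

If $\fm$ is the ideal generated by the elements $\gamma-\chi(\gamma)$, then in a winding block
\begin{equation}\label{eq:wind}
\fm U=R=\fm v\qquad\text{for all } v\in U\setminus R .
\end{equation}

\begin{theorem}\label{thm:blocks}
If a block $V_j$ is not cyclic, then it is winding, and $D_j$ takes no value in its submodule $R$.
\end{theorem}

Put $U=V_j$, where $j\ge1$. An endomorphism $Y$ of the vector space $U$ defines an affine vector field on $\A^n$. Let $Y^*$ be its pullback to $\tM$. The next lemma is a variant of Benoist's lifting theorem \cite[\S3]{Be1}.

\begin{lemma}\label{lem:complete}
If $S\subset U$ is an invariant $\K$-subspace and $Y\in\Hom_\K(U/S,S)$, then $Y^*$ is complete.
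\end{lemma}

\begin{proof}
The space $\Hom_\K(U/S,S)$ is an abelian Lie algebra on which $\Gamma$ acts unipotently. Choose a real basis $Y_1,\dots,Y_l$ in which each element is fixed modulo its predecessors. Assume that $Y^*_1,\dots,Y^*_{k-1}$ are complete, with flows $\psi^1,\dots,\psi^{k-1}$. The field
\[
\sum_\gamma(\varphi\circ\gamma^{-1})\,\gamma_*Y_k^*=Y_k^*+\sum_{i<k}f_iY_i^*
\]
descends to $M$, so it is complete. Let $m(t)$ be one of its integral curves, and put $s_i(t)=-\int_0^tf_i(m(s))\,ds$. The fields $Y_i^*$ commute. Therefore $\psi^1_{s_1(t)}\cdots\psi^{k-1}_{s_{k-1}(t)}m(t)$ is an integral curve of $Y_k^*$ which starts at $m(0)$ and is defined for all $t$. By induction all $Y_k^*$ are complete, and so are their linear combinations.
\end{proof}

We use two classical facts. If complete vector fields generate a finite-dimensional Lie algebra, then this algebra integrates to an action of the simply connected group (Palais \cite[Chapter IV]{Pa}). The fixed set of a diffeomorphism of $\R^n$ of prime order $p$ is non-empty and $\mathbb F_p$-acyclic (Smith, see \cite[Chapter III]{Br}).

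\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Let $U/R=\K^2$ be a quotient on which $\Gamma$ acts by $\chi$, and let $e_1,e_2$ span a complement to $R$. Let $E_{ab}$ be the matrix units, extended by zero on $R$. The subspaces $R+\K e_1$ and $R+\K e_2$ are invariant. So by Lemma \ref{lem:complete} the multiples of $E_{12}$ and $E_{21}$ give complete fields, and $\mathfrak{sl}_2(\K)$ integrates. Let $\psi_t$ be the flow of $(E_{21}-E_{12})^*$. It fixes $Z=D_j^{-1}(R)$ pointwise.

We claim that \emph{$\psi_{4\pi}$ is not the identity}. Otherwise $\psi_{4\pi/3}$ has order three, and its fixed set is exactly $Z$. So $Z$ is non-empty and $\mathbb F_3$-acyclic. But $Z$ is a $\Gamma$-invariant submanifold of dimension less than $n$. This gives the contradiction
\[
0=H^n(Z/\Gamma;\mathbb F_3)=H^n(\Gamma;\mathbb F_3)\ne0 .
\]

Since $\SL(2,\C)$ is simply connected, the claim shows that $\K=\R$. It also shows that $Z$ is empty. For $D\circ\psi_{2\pi}=D$, so $\psi_{2\pi}$ is the identity as soon as it has a fixed point.

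Finally, suppose that some $v\notin R$ generates a submodule which does not contain $R$. We may take $e_1=v$. Then $e_1$ lies in an invariant hyperplane $S$ of $R+\R e_1$. Put $R_1=R\cap S$ and choose $e_3\in R\setminus R_1$. Form the matrix units for $e_1,e_2,e_3$, extended by zero on $R_1$. Lemma \ref{lem:complete}, applied to $S$ and to $R$, shows that $E_{13}^*$ and $E_{31}^*$ are complete. Thus $\mathfrak{sl}_3(\R)$ integrates. Since $\pi_1\SL(3,\R)=\Z/2$, the map $\psi_{4\pi}$ is the identity. This contradicts the claim.
\end{proof}

\subsection{Tori of Hopf type}

\begin{proposition}\label{prop:hopf}
For a flat affine torus $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is of Hopf type.
\item There is a winding block with $R=0$.
\item The identity component of the group of affine automorphisms of $M$ is not solvable.
\end{enumerate}
Moreover, the factor $\R^2$ in any splitting of Hopf type is such a block.
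\end{proposition}

\begin{proof}
The factor $\R^2$ is a direct summand of a block. This block is not cyclic, so it is winding. A non-zero direct summand cannot lie in $\fm U=R$. Hence $\fm v=0$ for some $v\notin R$, and $R=0$ by \eqref{eq:wind}. So (1) implies (2), and the converse is clear.

The Lie algebra in (3) is the centralizer of $h(\Gamma)$ in $\mathfrak{aff}(n)$. In case (2) it contains $\mathfrak{sl}_2(\R)$. In general it lies in the product of the endomorphism rings of the blocks, and these are commutative for cyclic blocks. Let $U$ be winding with $R\ne0$. An endomorphism which maps one vector $v\notin R$ into $R$ maps $R=\fm v$ into $\fm R\ne R$. By \eqref{eq:wind} it then maps all of $U$ into $R$. So the image of $\End_\Gamma(U)$ in $\End(U/R)$ is a division algebra, that is, $\R$ or $\C$. The kernel is a nilpotent ideal. Hence the Lie algebra is solvable unless (2) holds.
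\end{proof}

\begin{proposition}\label{prop:fold}
We have $\overline\fH\subset\fB$ and $\overline{\fH^+}\subset\fB^+$.
\end{proposition}

\begin{proof}
The branch loci are closed, so it suffices to consider a torus of Hopf type. Identify the block $\R^2$ with $\C$. By Theorem \ref{thm:blocks} we can write $D=(\exp(\varrho+i\theta),E)$, where $E$ is the component in $\A^{n-2}$. Then $\theta\circ\gamma=\theta+\pi k(\gamma)$ for a homomorphism $k:\Gamma\to\Z$. It is non-zero, because $\theta$ has no critical points. For small $t$, the maps
\begin{equation}\label{eq:twist}
D^t=\bigl(\exp(\varrho+i(1+t)\theta),\,E\bigr)
\end{equation}
are development maps, with holonomy $\chi e^{i\pi tk}$ on $\C$. Complex conjugation carries the holonomy of $D^t$ to that of $D^{-t}$. For even Hopf type, we can compose it with a map of $\A^{n-2}$ so as to preserve orientation.

Suppose that $g\circ D^t=D^{-t}\circ\Phi$, with $g\in\Aff(n)$, $\Phi\in\cG$ and $t\neq0$ small. The factor $\C$ is a block with non-real character for both holonomies. So $g$ acts on it by $z\mapsto bz$ or $z\mapsto b\bar z$. Comparing the change of argument along $\gamma$, we find $(1+t)k(\gamma)=\pm(1-t)k(\gamma)$ for all $\gamma$. This is impossible.
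\end{proof}

\section{Deformation of development maps}\label{sec:dev}

\subsection{Deformations in block form}\label{sec:blockform}

Choose $z\in\R[\Gamma]$ which acts on each $V_j$ as the scalar $j$. Let $P_j$ be the projection to $V_j$. For $h'$ near $h$, let $P'_j$ be the spectral projection of $h'(z)$ for the eigenvalues near $j$. The map $b=\sum P_jP_j'$ preserves $\lambda$ and tends to the identity as $h'\to h$. Moreover, $bh'b^{-1}$ preserves every $V_j$.

We may thus confine ourselves to deformations $h'=(h_0',\dots,h_r')$ \emph{in block form}. A conjugacy between two of them, both close to $h$, intertwines the actions of $z$. Therefore it preserves every $V_j$.

For $h'$ in block form and close to $h$, we now construct a development map $D^{h'}$ with holonomy $h'$. Its $j$-th component will depend on $h'_j$ only.

\paragraph{Cyclic blocks.}
Let $v$ generate $V_j$, with $\lambda(v)=1$ if $j=0$. Choose a linear right inverse $s:V_j\to\R[\Gamma]$ to the map $x\mapsto h(x)v$, and put
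\[
a(m)=\sum_\gamma\varphi(\gamma^{-1}m)\,\gamma\, s(D_j(\gamma^{-1}m)),\qquad D_j^{h'}(m)=h'(a(m))\,v .
\]
Since $a(\gamma m)=\gamma a(m)$, the map $D^{h'}_j$ is equivariant for $h'_j$. It equals $D_j$ if $h'=h$. For $j=0$ it satisfies $\lambda\circ D_0^{h'}=1$.

\paragraph{Winding blocks.}
Let $U=V_j$ be winding, and fix a complement $T$ to $R$ with basis $e=(e_1,e_2)$. The deformations of $h_j$ correspond to the commuting $n$-tuples
\[
X'=(X'_1,\dots,X'_n),\qquad X_l'=\log\bigl(\chi(\gamma_l)^{-1}h'_j(\gamma_l)\bigr),
\]
which are close to the nilpotent tuple $X$ of $h_j$. This correspondence respects conjugacies. Each tuple makes $U$ a module $(U,X')$ over
\[
\cA=\R[x_1,\dots,x_n].
\]
Let $L\subset\cA$ be the space of polynomials of degree at most $\dim U$ without constant term. By \eqref{eq:wind}, in the module $(U,X)$ we have
\begin{equation}\label{eq:Lt}
Lt=R\qquad\text{for all } t\in T\setminus\{0\}.
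\end{equation}

For a pair of vectors $f=(f_1,f_2)$ put $c_f(\theta)=f_1\cos\theta+f_2\sin\theta$. By Theorem \ref{thm:blocks} there are smooth functions $r>0$ and $\theta$ on $\tM$ with $D_j\equiv r\,c_e(\theta)$ modulo $R$. We have $\theta\circ\gamma=\theta+\pi k(\gamma)$, where $(-1)^{k(\gamma)}$ is the sign of $\chi(\gamma)$. By \eqref{eq:Lt}, $D_j=r(1+y(X))c_e(\theta)$ for a smooth map $y:\tM\to L$. Truncating the series for $\log r+\log(1+y)$, we obtain a smooth solution $a_0:\tM\to\R\oplus L$ of the equation
\[
D_j(m)=\exp\bigl(a(m)(X)\bigr)\,c_e(\theta(m)).
\]
At each point $m$, the solutions form a coset of the annihilator of $c_e(\theta(m))$ in $\R\oplus L$, hence a convex set. Let $\ell:\Gamma\to\R\oplus L$ be the homomorphism with $\ell(\gamma_l)=\log|\chi(\gamma_l)|+x_l$. Then
\[
a(m)=\sum_\gamma\varphi(\gamma^{-1}m)\bigl(a_0(\gamma^{-1}m)+\ell(\gamma)\bigr)
\]
is again a solution, and it satisfies $a\circ\gamma=a+\ell(\gamma)$. Consequently, for any pair $f$, the map
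\begin{equation}\label{eq:DXf}
D_j^{X',f}(m)=\exp\bigl(a(m)(X')\bigr)\,c_f(\theta(m))
\end{equation}
is equivariant for $h_j'$. We put $D^{h'}_j=D_j^{X',e}$.

\medskip
The map $D^{h'}$ depends continuously on $h'$, and $D^h=D$. Since $M$ is compact, $D^{h'}$ is a development map for $h'$ close to $h$.

\subsection{Comparison of conjugate deformations}

\begin{definition}\label{def:linked}
An \emph{admissible frame} in an $\cA$-module $W$ is a basis of a plane $P\subset W$ such that $\cA v+P=W$ for all non-zero $v\in P$.

Two deformations $X'$ and $X''$ of a winding block are \emph{linked} if there is an isomorphism $g:(U,X')\to(U,X'')$ such that $e$ and $ge$ are joined by a path of admissible frames in $(U,X'')$. Two deformations of a cyclic block are \emph{linked} if they are isomorphic.
\end{definition}

Admissibility is an open condition on the module structure and the frame together. By \eqref{eq:Lt}, the frame $e$ is admissible for all $X'$ close to $X$.

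\begin{proposition}\label{prop:gauge}
Let $h'$ and $h''$ be in block form and close enough to $h$. Suppose that they differ only on $V_j$, and that $h_j'$ and $h_j''$ are linked. Then
\[
g\circ D^{h'}=D^{h''}\circ\Psi
\]
for some $\Psi\in\cG$ and some $g\in\Aff^+(n)$ which is the identity on the other blocks.
\end{proposition}

\begin{proof}
Once the equation is established, $g$ preserves orientation, because $\Psi$ does and both development maps are close to $D$.

Let $V_j$ be cyclic. The vector $v$ generates both modules, and they have the same annihilator. So there is an isomorphism $g$ with $gv=v$. It preserves $\lambda$, and $gD_j^{h'}=D_j^{h''}$.

Let $V_j$ be winding, and let $g$ be as in Definition \ref{def:linked}. Write $E$ for the common remaining components of $D^{h'}$ and $D^{h''}$. Then
\[
D^{h''}=(D_j^{X'',e},E),\qquad g\circ D^{h'}=(D_j^{X'',ge},E).
\]
Let $B\subset\End(U)$ be the commutative algebra generated by $X''$. Choose a smooth path $f^s$, $0\le s\le1$, of admissible frames from $e$ to $ge$, and put $c_s=c_{f^s}$. By admissibility we can solve
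\[
\partial_sc_s(\theta)=b(s,\theta)\,c_s(\theta)+\tau(s,\theta)\,\partial_\theta c_s(\theta)
\]
with $b\in B$ and $\tau\in\R$. The solution of least norm is smooth, and it is $\pi$-periodic in $\theta$. Let $F_s$ be the flow of the time dependent field $-\tau\partial_\theta$. Then the derivative of $c_s(F_s\theta)$ in $s$ is $b(s,F_s\theta)\,c_s(F_s\theta)$. Integrating, and putting $F=F_1^{-1}$, we obtain
\begin{equation}\label{eq:reparam}
c_{ge}(\theta)=\exp(\beta(\theta))\,c_e(F(\theta)),
\end{equation}
where $\beta:\R\to B$ and $F(\theta)-\theta$ are smooth and $\pi$-periodic.

We realize the two ingredients of \eqref{eq:reparam} by maps of $\tM$. The form $d\theta$ vanishes nowhere on the invariant distribution $\ker dE$. This is true for $h''=h$, and it persists by compactness of $M$. So there is a $\Gamma$-invariant vector field in $\ker dE$ on which $d\theta$ equals $1$. Let $\Phi$ move each point $m$ along this field for the time $F(\theta(m))-\theta(m)$. Then $\Phi$ commutes with $\Gamma$, and
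\[
E\circ\Phi=E,\qquad \theta\circ\Phi=F\circ\theta .
\]
The elements of $B$ commute with $h''$. They therefore pull back under $D^{h''}$ to commuting complete vector fields. This gives an action $(b,m)\mapsto b\cdot m$ of the additive group $B$ on $\tM$. It commutes with $\Gamma$, preserves $E$, and multiplies $D_j^{h''}$ by $\exp b$. Put
\[
\Psi(m)=\bigl[\,a(m)(X'')-a(\Phi m)(X'')+\beta(\theta(m))\,\bigr]\cdot\Phi(m).
\]
The bracket is $\Gamma$-invariant, so $\Psi$ commutes with $\Gamma$. By \eqref{eq:DXf} and \eqref{eq:reparam} we have $D^{h''}\circ\Psi=g\circ D^{h'}$. Hence $\Psi$ is a local diffeomorphism, and so $\Psi\in\cG$.
\end{proof}

It remains to find out when isomorphic deformations are linked. We call a two-dimensional module on which all operators are real scalars a \emph{scalar plane}. The following is proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:dichotomy}
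Let $(U,X)$ be a winding block. Suppose that $X_k'\to X$ and $X_k''\to X$, and let $g_k:(U,X_k')\to(U,X_k'')$ be isomorphisms. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $X_k'$ and $X_k''$ are linked for all $k$.
\item[(ii)] There are commuting tuples $\tilde X_k\to X$ such that $(U,\tilde X_k)$ is the direct sum of a scalar plane and a module $R_k$. Whenever $\det g_k>0$, the module $R_k$ has an automorphism with negative determinant.
\end{enumerate}
\end{proposition}

\section{The branch locus}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $n\ge1$, the branch loci of $\hol$ and $\hol^+$ on $\Def(T^n,\A^n)$ are
\[
\fB=\overline{\fH}\qquad\text{and}\qquad\fB^+=\overline{\fH^+}.
\]
Both sets are nowhere dense.
\end{theorem}

\begin{proof}
One pair of inclusions is Proposition \ref{prop:fold}. For the other, let $[D]\in\fB$. Choose sequences $D_k'\to D$ and $D_k''\to D$ of inequivalent development maps whose holonomies $h_k'$ and $h_k''$ are conjugate by $g_k$. By Section \ref{sec:blockform} we may assume that $h_k'$, $h_k''$ and $g_k=(g_{k,0},\dots,g_{k,r})$ are in block form. By Theorem \ref{thm:ET} we may also assume that $D_k'=D^{h_k'}$ and $D_k''=D^{h_k''}$.

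Pass to a subsequence along which each $\det g_{k,j}$ has constant sign, and one alternative of Proposition \ref{prop:dichotomy} holds in each winding block. Call a block \emph{linked} if it is cyclic or satisfies (i). Suppose that all blocks are linked. Then we can change $h_k'$ into $h_k''$ one block at a time, and Proposition \ref{prop:gauge} gives $[D_k']=[D_k'']$ for large $k$. This is excluded, so some block $V_j$ satisfies (ii).

Replace the $j$-th component of $h_k'$ by the homomorphism which belongs to $\tilde X_k$. We obtain homomorphisms $\tilde h_k\to h$ of Hopf type. Therefore $[D]\in\overline\fH$.

If $[D]\in\fB^+$, we can take $\det g_k>0$. If $\det g_{k,j}>0$, then $\tilde h_k$ is of even Hopf type by (ii). Otherwise $\det g_{k,l}<0$ for some $l\ne j$, and there are two cases.
\begin{itemize}
\item The block $V_l$ is linked. Then Proposition \ref{prop:gauge} provides a second isomorphism between the $l$-th components of $h_k'$ and $h_k''$, with positive determinant. So the $l$-th component of $h'_k$ commutes with an orientation reversing affine map, and $\tilde h_k$ is of even Hopf type.
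\item The block $V_l$ satisfies (ii). Then we replace the $l$-th component as well. The result is of even Hopf type, because it commutes with a reflection of the second scalar plane.
\end{itemize}
In all cases $[D]\in\overline{\fH^+}$.

For the last assertion, let $N$ be the function on $\Def$ which counts the non-cyclic blocks. A small deformation of a cyclic block is cyclic. A small deformation of a winding block has a cyclic submodule of codimension at most one, since $e$ is admissible. It thus has at most one non-cyclic primary component. So $N$ is upper semicontinuous.

Suppose that $\overline\fH$ contains a non-empty open set. Then $N$ is constant near a point at which it attains its minimum on this set. But that neighborhood contains a torus of Hopf type, and the deformation \eqref{eq:twist} lowers $N$. This is a contradiction.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:dims}
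\begin{enumerate}
\item The map $\hol$ is a local homeomorphism if and only if $n=1$. The map $\hol^+$ is a local homeomorphism if and only if $n\le2$.
\item For $n\le3$ we have $\fB=\fH$. In particular, for $n=2$ the branch points of $\hol$ are exactly the tori with scalar holonomy, and $\hol$ is at most two-to-one near each of them.
\item In any dimension, if some orbit of the holonomy group spans $\A^n$ affinely, then $\hol$ is a local homeomorphism at that structure.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The set $\fH$ is empty for $n=1$, and $\fH^+$ is empty for $n\le2$. The product of a Hopf torus with a Euclidean torus lies in $\fH$. The product of a Hopf torus, the circle $\R_{>0}/\langle2\rangle$ and a Euclidean torus lies in $\fH^+$.

(2) Let $h$ be a limit of homomorphisms of Hopf type, which we take in block form. Along a subsequence, their scalar planes are direct summands of the same $V_j$. So $V_j$ is not cyclic, and it is winding of dimension at most three. In the limit it contains a scalar plane. This plane does not lie in $R$, because $\dim R\le1$. By \eqref{eq:wind} we get $R=0$. For $n=2$, the map $\hol$ is the local homeomorphism $\hol^+$ followed by a quotient by $\Z/2$.

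(3) The hypothesis implies that $V$ is cyclic. This is an open condition, and it excludes Hopf type.
\end{proof}

The theorem carries over to projective structures which are modeled on the sphere $\mathbb S^n$ of rays in $\R^{n+1}$, with the group $\SL^\pm(n+1,\R)$. Theorem \ref{thm:ET} holds for this geometry as well.

\begin{corollary}
For $(\mathbb S^n,\SL^\pm(n+1,\R))$-structures on $T^n$, the branch locus of the holonomy map is the closure of the set of structures whose holonomy has a scalar plane as a direct summand.
\end{corollary}

\begin{proof}
Regard a development map $D$ as a map to unit vectors. Its \emph{cone}
\[
\hat D(m,s)=e^s\sum_\gamma\varphi(\gamma^{-1}m)\,h(\gamma)D(\gamma^{-1}m)
\]
is an affine development map for $T^{n+1}$, and it depends continuously on $D$. Its holonomy is given by $h$ and the homothety with factor $e$. A different equivariant lift of $D$ to $\R^{n+1}$ changes $\hat D$ by an element of $\cG$, so equivalent structures have equivalent cones. The converse holds too. An affine map which commutes with the homothety is linear, so an equivalence of cones commutes with the radial flow and descends.

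The cone of a branch point thus lies in $\overline\fH$. Take the linear parts of approximating homomorphisms of Hopf type, restrict them to $\Z^n$, and rescale the determinants to $\pm1$. This exhibits $h$ as a limit of homomorphisms with a scalar plane as a direct summand.

Conversely, if $h$ has such a summand, the cone is of Hopf type. Its deformations \eqref{eq:twist} are again cones, up to $\cG$. They give nearby inequivalent projective structures with conjugate holonomy.
\end{proof}

\appendix

\section{Conjugate deformations of a winding block}\label{app:A}

We prove Proposition \ref{prop:dichotomy}. The only properties of $(U,X)$ which we need are that $X$ is nilpotent, that $U=T\oplus R$ with $LU=R$, and that \eqref{eq:Lt} holds.

If $R=0$, the admissible frames are the bases of $U$. Then (i) holds if $\det g_k>0$ along a subsequence. Otherwise (ii) holds with $\tilde X_k=X$. \emph{From now on we assume that $R\ne0$.}

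All modules are finite-dimensional real $\cA$-modules. A \emph{character} of a module is a joint eigenvalue $\cA\to\C$. Every real character occurs on a one-dimensional quotient, and every other character on a simple quotient $\C$. In particular, a module of dimension at least two has a two-dimensional quotient.

\begin{lemma}\label{lem:criterion}
A pair of vectors in a module $W$, $\dim W\ge2$, is an admissible frame if and only if it spans every quotient of dimension one or two.
\end{lemma}

\begin{proof}
Let $P$ be the span of the pair. Suppose that the pair is admissible and does not span such a quotient $Q$. Then some non-zero $v\in P$ maps to zero in $Q$. So $\cA v+P$ does not map onto $Q$, which is absurd.

Conversely, the condition implies that $P$ is a plane. For non-zero $v\in P$, it also implies that $W/\cA v$ has no two-dimensional quotient. So $W/\cA v$ has dimension at most one, and $P$ spans it.
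\end{proof}

\subsection{Orientations of two-dimensional quotients}

Let $X'$ be close to $X$, and let $\xi\ne0$ be a linear form on $U$ which vanishes on $T$. The bilinear form $(x,t)\mapsto\xi(x(X')t)$ on $L\times T$ gives a linear form on $L$ for each of $t=e_1$ and $t=e_2$. Let $\omega(X',\xi)\in\Lambda^2L^*$ be their exterior product.

\begin{lemma}\label{lem:omega}
For $X'$ in a neighborhood of $X$, the elements $\omega(X',\xi)$ are non-zero, and none of them is a negative multiple of another.
\end{lemma}

\begin{proof}
We may normalize $\xi$, so by compactness it suffices to consider the tuple $X$ itself. By \eqref{eq:Lt}, the form $\xi(xt)$ has rank two. Suppose that $\omega(X,\xi')$ is a negative multiple of $\omega(X,\xi'')$. Then $\xi'(xt)=\xi''(xHt)$ for some $H\in\GL(T)$ with $\det H<0$. This $H$ has real eigenvalues $\kappa_+>0>\kappa_-$. Applying \eqref{eq:Lt} to the eigenvectors, we find $\xi'=\kappa_+\xi''=\kappa_-\xi''$ on $R$. This is impossible.
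\end{proof}

Let $X'$ and $X''$ be close to $X$ and isomorphic. Identify both modules with one module $W$. The frame $e$ gives two admissible frames $e'$ and $e''$ in $W$, which span oriented planes $T'$ and $T''$. We call a two-dimensional quotient of $W$ \emph{reversed} if $e'$ and $e''$ give it opposite orientations. We write $\omega'$ and $\omega''$ for the elements of Lemma \ref{lem:omega} in the two frames.

\begin{lemma}\label{lem:link}
The tuples $X'$ and $X''$ are linked, unless $W$ is cyclic and has a reversed two-dimensional quotient which is indecomposable.
\end{lemma}

\begin{proof}
We are free to apply an automorphism of $W$ to $e''$, and to replace each frame by another positive basis of its plane. Suppose that we can arrange the following:
\begin{itemize}
\item $e_1'=e_1''$;
\item no quotient is reversed;
\item every one-dimensional quotient is spanned by $e_1'$, or is a quotient of a two-dimensional one.
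\end{itemize}
Then the frames $(e_1',(1-s)e_2'+se_2'')$, $0\le s\le1$, are admissible by Lemma \ref{lem:criterion}, and the tuples are linked.

\medskip\noindent\emph{The non-cyclic case.}
Every non-zero $t\in T'$ generates a hyperplane which meets $T'$ in $\R t$. There are infinitely many such hyperplanes, so two of their quotients have the same character $p$. We obtain a quotient $Q_0=W/N$ which is a scalar plane. Both $T'$ and $T''$ are complements to $N$.

Let $\mu\in W^*$ be non-zero on $N$. Let $\xi$ agree with $\mu$ on $N$ and vanish on $T'$. Then
\begin{equation}\label{eq:mu}
\xi(xt)=\mu\bigl((x-p(x))t\bigr)\qquad(x\in L,\ t\in T'),
\end{equation}
and likewise for $T''$. By Lemma \ref{lem:omega} this form has rank two.

If $\mu$ defines a one-dimensional quotient, then \eqref{eq:mu} has rank at most one. So all one-dimensional quotients factor through $Q_0$. Let $Q\ne Q_0$ be a two-dimensional quotient. If its characters are real, they equal $p$. Then the operators $x-p(x)$ on $Q$ are multiples of one nilpotent operator. So \eqref{eq:mu} has rank at most one for all $\mu\in Q^*$, which is impossible. Hence $Q$ is given by a map $\pi:W\to\C$ with a non-real character $q$. For $\mu=\re\pi$ we get
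\[
\omega'=-\det(\pi e_1',\pi e_2')\;\re(q-p)\wedge\im(q-p),
\]
and the same formula for $\omega''$. By Lemma \ref{lem:omega}, $Q$ is not reversed.

Now consider $Q_0$. If $p$ is a character of $N$, choose $\mu$ so that its restriction to $N$ defines a quotient with character $p$. Then the right side of \eqref{eq:mu} depends only on the class of $t$ in $Q_0$. By Lemma \ref{lem:omega}, $Q_0$ is not reversed. If $p$ is not a character of $N$, then $Q_0$ is a direct summand of $W$, and we can correct its orientation by an automorphism.

Finally, choose $e_1''\in T''$ congruent to $e_1'$ modulo $N$. Both vectors generate the hyperplane $\R e_1'+N$. So $be_1''=e_1'$ for some $b\in\cA$. This $b$ is invertible on the hyperplane, and $p(b)=1$. It is therefore an automorphism of $W$, and it preserves the orientation of $Q_0$ and of every quotient $\C$. All three conditions now hold.

\medskip\noindent\emph{The cyclic case.}
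Let $p_1,\dots,p_s$ be the real characters of $W$. Each $p_i$ occurs on a unique one-dimensional quotient, given by a linear form $\mu_i$. The decomposable two-dimensional quotients are given by the pairs $(\mu_i,\mu_j)$. Put
\[
[ij]'=\mu_i(e_1')\mu_j(e_2')-\mu_i(e_2')\mu_j(e_1').
\]
This is non-zero for $i\ne j$, so the lines $\ell_i'=T'\cap\ker\mu_i$ are distinct. Every vector of $T'$ outside these lines generates $W$.

If $s\ge3$, the form $\xi=[23]'\mu_1+[31]'\mu_2+[12]'\mu_3$ vanishes on $T'$, and for $t\in T'$
\[
\xi(xt)=[23]'\,(p_1-p_3)(x)\,\mu_1(t)+[31]'\,(p_2-p_3)(x)\,\mu_2(t).
\]
Hence $\omega'=[12]'[23]'[31]'\,(p_1-p_3)\wedge(p_2-p_3)$. The sign of the coefficient is the cyclic order of $\ell_1',\ell_2',\ell_3'$ in the oriented projective line of $T'$. The same applies to any triple, and to $T''$. By Lemma \ref{lem:omega}, the lines $\ell_i'$ and the lines $\ell_i''$ have the same cyclic order.

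Choose $e_1'$ in the open arc which follows $\ell_1'$, and $e_1''$ in the open arc which follows $\ell_1''$. If $s=0$, choose them arbitrarily. Both vectors generate $W$, so after an automorphism they are equal. Normalize $\mu_i(e_1')=1$. Then $\ell_i'$ is spanned by $e_2'-\mu_i(e_2')e_1'$. So the sign of $[ij]'=\mu_j(e_2')-\mu_i(e_2')$ is determined by the cyclic order of $\R e_1',\ell_i',\ell_j'$, which is the same in $T''$. No decomposable quotient is reversed, and the lemma follows.
\end{proof}

\subsection{Reversed quotients produce scalar planes}

For any basis $e_1,e_2$ of $T$, define $\nu_i:L\to R$ by $\nu_i(x)=x(X)e_i$. Both maps are onto by \eqref{eq:Lt}.

\begin{lemma}\label{lem:chain}
For every non-zero $\eta\in L^*$ there are $y_0,y_1,y_2\in L$ such that
\[
\nu_2(y_0)=\nu_1(y_1),\qquad\nu_2(y_1)=\nu_1(y_2),\qquad\eta(y_0)>\eta(y_1)=0>\eta(y_2).
\]
\end{lemma}

\begin{proof}
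A solution of the first two equations is the same as a linear map $Y:S^2T\to L$ for which $Y(st)v$ is symmetric in $s,t,v\in T$. The correspondence is $y_0=Y(e_1^2)$, $y_1=Y(e_1e_2)$, $y_2=Y(e_2^2)$. This condition on $Y$ does not depend on the basis. In any basis we can prescribe either $y_0$ or $y_1$ and solve for the other two. So $Y(st)$ can be prescribed for any non-zero $s,t\in T$.

Let $\Sigma\subset(S^2T)^*$ be the space of all forms $\eta\circ Y$. Its annihilator contains no non-zero product $st$, so its non-zero elements are definite. It therefore has dimension at most one. Thus $\Sigma$ contains all forms which vanish on some definite element $q_0e_1^2+q_1e_1e_2+q_2e_2^2$. Since $q_0q_2>0$, the form with the values $|q_2|,0,-|q_0|$ is one of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
By Lemma \ref{lem:link}, we may assume that the modules $U'=(U,X_k')$ and $U''=(U,X_k'')$ are cyclic and have a reversed indecomposable quotient $Q$ of dimension two. We shall deduce (ii). We drop the index $k$ and pass to subsequences freely. We may also conjugate $X'$ and $X''$ by maps which tend to the identity, adjusting $g_k$ accordingly.

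\medskip\noindent\emph{Step 1: normal form.}
By \eqref{eq:Lt}, $R$ is the only submodule of $(U,X)$ of codimension two. So the kernels of $U'\to Q$ and $U''\to Q$ tend to $R$. After conjugating by maps which fix $T$, we may assume that both kernels equal $R$.

The endomorphisms of a cyclic module are given by elements of $\cA$. These have non-negative determinant on $Q$, since $\cA$ acts on $Q$ through $\C$ or $\R[\epsilon]/(\epsilon^2)$. So the homomorphisms $U''\to U'$ preserve $R$, and they induce on $U/R=T$ a two-dimensional space of maps with non-positive determinant. The maps induced by isomorphisms are dense in this space.

Fix a scalar product on $T$. The space contains a non-zero symmetric map, and this map has distinct eigenvalues. Hence some isomorphism $g:U''\to U'$ induces on $T$ a map with eigenvalues $a_1,a_2$ of opposite signs and nearly orthogonal unit eigenvectors $t_1,t_2$. These vectors converge to a basis of $T$, which we now call $e_1,e_2$.

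For a generic and sufficiently small $v\in U'$, each $t_i+v$ generates $U'$, and each $t_i+a_ig^{-1}v$ generates $U''$. Conjugate by the maps which fix $R$ and send these vectors to $e_i$. We arrive at the following situation: \emph{each of $e_1,e_2$ generates both modules, and $ge_i\equiv a_ie_i$ modulo $R$, with $a=a_2/a_1<0$.}

For $x\in L$, let $\sigma(x)$ be half its trace on $Q$, and put $\hat x=x-\sigma(x)\in\cA$. The operators $\hat x$ on $Q$ span a line. So there is a unit vector $\eta\in L^*$ such that in $U'$
\begin{equation}\label{eq:form}
\begin{aligned}
\hat x\,e_1&=\eta(x)(-\kappa e_1+b'e_2)+\nu_1'(x),\\
\hat x\,e_2&=\eta(x)(-c'e_1+\kappa e_2)+\nu_2'(x),
\end{aligned}
\end{equation}
with $\nu_i'(x)\in R$. In $U''$ the same equations hold with the same $\kappa$, with maps $\nu_i''$, and with $b''=b'/a$ and $c''=ac'$. The maps $\nu_i'$ and $\nu_i''$ tend to $\nu_i$. The form $\sigma$ and the numbers $\kappa,b',c',b'',c''$ tend to zero. We may assume that $\eta$ converges.

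The numbers $b'$ and $c'$ are non-zero, because $e_1$ and $e_2$ are generators. The determinant $b'c'-\kappa^2$ is non-negative. So, after changing the sign of $\eta$ if necessary,
\begin{equation}\label{eq:signs}
b',c'>0,\qquad b'',c''<0,\qquad\kappa^2\le b'c'.
\end{equation}

\medskip\noindent\emph{Step 2: the main estimate.}
Let $g_1:U''\to U'$ be the isomorphism with $g_1e_1=e_1$, and put $w=g_1e_2$. On $Q$ it agrees with $a_1^{-1}g$, so $w\equiv ae_2$ modulo $R$. We claim that
\begin{equation}\label{eq:estimate}
(c'+|b''|)\,w\longrightarrow0 .
\end{equation}
All computations will take place in $U'$. By \eqref{eq:form}, and by its analogue in $U''$ transported with $g_1$, we have for $x,y\in L$:
\begin{align}
\bigl(\hat x-\kappa\eta(x)+b'\eta(y)\bigr)e_2&=\bigl(\hat y+\kappa\eta(y)-c'\eta(x)\bigr)e_1&&\text{if }\nu_2'(x)=\nu_1'(y),\label{eq:R1}\\
\bigl(\hat x-\kappa\eta(x)+b''\eta(y)\bigr)w&=\bigl(\hat y+\kappa\eta(y)-c''\eta(x)\bigr)e_1&&\text{if }\nu_2''(x)=\nu_1''(y).\label{eq:R2}
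\end{align}

Put $s=b'/(b'-b'')\in(0,1)$, which we may assume to converge. Consider the following linear system for $x,y',y'',z\in L$:
\[
\nu_2'(x)=\nu_1'(y'),\quad\nu_2''(x)=\nu_1''(y''),\quad\nu_2''(y')=\nu_1''(z),\quad s\eta(y')+(1-s)\eta(y'')=0 .
\]
The limiting system is given by a \emph{surjective} linear map $L^4\to R^3\times\R$. Indeed, $y''-y'$ controls the difference of the first two components, a common shift of $y'$ and $y''$ controls the last, and $x$ and $z$ control the remaining two. So every solution of the limiting system is a limit of solutions. Apply Lemma \ref{lem:chain} to the limit of $\eta$, and choose solutions with
\[
(x,y',y'',z)\longrightarrow(y_0,y_1,y_1,y_2).
\]
The last equation of the system says that $b'\eta(y')=b''\eta(y'')$. Define elements of $\cA$ by
\[
P=\hat x-\kappa\eta(x)+b'\eta(y'),\quad P'=\hat y'+\kappa\eta(y')-c'\eta(x),\quad P''=\hat y''+\kappa\eta(y'')-c''\eta(x).
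\]
Then \eqref{eq:R1} and \eqref{eq:R2} give $Pe_2=P'e_1$ and $Pw=P''e_1$. Write $e_2=Ae_1$ and $w=Be_1$ with $A,B\in\cA$. Since $\cA$ is commutative,
\[
P'w=BP'e_1=BPAe_1=AP''e_1=P''e_2 .
\]
Subtract this from equation \eqref{eq:R2} for the pair $(y',z)$. We obtain
\begin{equation}\label{eq:key}
\bigl(c'\eta(x)+b''\eta(z)-2\kappa\eta(y')\bigr)\,w=\bigl(\hat z+\kappa\eta(z)-c''\eta(y')\bigr)e_1-P''e_2 .
\end{equation}
The right side tends to $\nu_1(y_2)-\nu_2(y_1)=0$. On the left, $\eta(x)$ has a positive limit and $\eta(z)$ a negative one. So by \eqref{eq:signs}, $c'\eta(x)+b''\eta(z)$ is at least a fixed positive multiple of $c'+|b''|$. The third term is negligible. For $\eta(y')$ and $\eta(y'')$ tend to zero, and
\[
\kappa^2\eta(y')^2\le b'c'\eta(y')^2=c'b''\eta(y')\eta(y'')=o(c'|b''|).
\]
Thus \eqref{eq:key} proves \eqref{eq:estimate}.

\medskip\noindent\emph{Step 3: splitting off a scalar plane.}
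Fix $x\in L$, and choose a convergent sequence $y$ with $\nu_1''(y)=\nu_2''(x)$. By \eqref{eq:R2} and \eqref{eq:estimate}, the vectors $(\hat x-\kappa\eta(x))w$ tend to $\nu_2(x)$. The same is trivially true with $e_2$ in place of $w$. Since $a<0$, the vector
\[
u_2=\frac{w-ae_2}{1-a}\in R
\]
is a convex combination of $w$ and $e_2$. Hence
\[
(\hat x-\kappa\eta(x))\,u_2\to\nu_2(x)\quad\text{for all }x\in L,\qquad c'u_2\to0 .
\]
Now exchange $e_1$ with $e_2$, and replace $\eta$ by $-\eta$. This preserves the shape of \eqref{eq:form} and the number $\kappa$, and it exchanges the letters $b$ and $c$. So the same argument gives $u_1\in R$ with
\[
(\hat x+\kappa\eta(x))\,u_1\to\nu_1(x)\quad\text{for all }x\in L,\qquad b'u_1\to0 .
\]
By \eqref{eq:signs} we have $\kappa^2|u_1||u_2|\to0$. Along a subsequence, therefore, either $\kappa u_1\to0$ or $\kappa u_2\to0$. Put $\rho=\sigma+\kappa\eta$ in the first case and $\rho=\sigma-\kappa\eta$ in the second. In both cases
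\[
(x-\rho(x))\,u_i\to\nu_i(x)\qquad(i=1,2,\ x\in L).
\]
Let $\tilde X_l$ agree with $X_l'$ on $R$, and let it be the scalar $\rho(x_l)$ on the plane spanned by $e_1-u_1$ and $e_2-u_2$. These operators commute. The module $(U,\tilde X)$ is the direct sum of a scalar plane and the submodule $R_k=R$ of $U'$. Moreover
\[
\tilde X_le_i=\rho(x_l)e_i+\bigl(X_l'-\rho(x_l)\bigr)u_i\longrightarrow\nu_i(x_l)=X_le_i ,
\]
so $\tilde X\to X$.

\medskip\noindent\emph{Step 4: orientation.}
Apply $g_1$ to the first equation of \eqref{eq:form} for $U''$. With \eqref{eq:estimate} we get
\[
g_1\nu_1''(x)=\hat xe_1+\eta(x)(\kappa e_1-b''w)\longrightarrow\nu_1(x).
\]
So $g_1$ tends to the identity on $R$. Its determinant on $U/R$ is $a<0$, and hence $\det g_1<0$. If $\det g_k>0$, then $g_1g_k$ is an automorphism of $U'$ with negative determinant. Its determinant on $Q$ is positive, so its determinant on $R_k$ is negative. This completes the proof of (ii).
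\end{proof}

\section{Two examples in dimension four}\label{app:B}

Identify $\A^4$ with the real algebra $B=\C[\epsilon]/(\epsilon^2)$.

\begin{example}[\textbf{A branch point which is not of Hopf type}]\label{ex:B1}
The map $\exp:B\to B$ is a development map for the quotient of $B$ by the lattice with basis $1,2\pi i,\epsilon,i\epsilon$. The generators have the holonomy
\[
e,\quad1,\quad\exp(\epsilon),\quad\exp(i\epsilon),
\]
acting by multiplication. The module $B$ is a winding block with $R=\C\epsilon$. So this torus is not of Hopf type. By the proof of Proposition \ref{prop:hopf}, the centralizer of its holonomy is an extension of $\C^*$ by a unipotent group. It is thus connected and solvable.

Now use the same four expressions in the algebra $\C[\epsilon]/(\epsilon^2-t\epsilon)$. For $t\ne0$ this algebra is $\C\times\C$, and the four elements are real scalars on the factor $\epsilon=0$. Letting $t\to0$, we see that the torus lies in $\overline\fH\setminus\fH$. Products with Euclidean tori show that $\fB\ne\fH$ for all $n\ge4$.
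\end{example}

\begin{example}[\textbf{A winding block without branching}]
Let $N(z+w\epsilon)=\bar z\epsilon$. In Example \ref{ex:B1}, replace the holonomy of the second generator by $1+sN$. The four maps still commute. For small $s\ne0$, by Theorem \ref{thm:ET}, they form the holonomy of a flat affine four-torus, and $B$ is still a winding block.

The linear parts now generate an algebra of dimension four, with basis $1,\epsilon,i\epsilon,N$. This dimension cannot drop under small deformations. For a homomorphism of Hopf type to $\Aff(4)$ it is at most $1+2=3$. So the torus is not in $\overline\fH$, and $\hol$ is a local homeomorphism there. In particular, the sufficient condition of Corollary \ref{cor:dims}(3) is not necessary.
\end{example}

\end{document}
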